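\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\m}{{\mathfrak m}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Transitive Sets and Rational Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterise the finite sets, of any size and dimension, that embed
into a finite transitive set: they are exactly those congruent to a
subset of an orbit of the group of rational orthogonal matrices (in
some dimension). For sets with algebraic coordinates this becomes a
finite test: the set must be spherical, and each of its Galois
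conjugates must lie on an ellipsoid. In particular, every spherical
set with rational coordinates embeds into a transitive set. We also
show that whether a Ramsey set embeds into a transitive set depends
only on its affine structure.
\end{abstract}

\section{Introduction}
Call a finite subset of Euclidean space {\it transitive} if its
symmetries can take any of its points to any other, and {\it
subtransitive} if it is congruent to a subset of a finite transitive
set, possibly of much higher dimension. These sets arise in Euclidean
Ramsey theory. There a finite set $X$ is {\it Ramsey} if, for each
$k$, all $k$-colourings of a space of large enough dimension contain a
monochromatic congruent copy of $X$. Erd\H{o}s, Graham, Montgomery,
Rothschild, Spencer and Straus~\cite{egmrss} showed that Ramsey sets
are {\it spherical} (that is, lie on a sphere) and asked about the
converse. Leader, Russell and Walters~\cite{lrw} proposed instead that
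the Ramsey sets are the subtransitive ones.

It is now known that the truth lies strictly in between.
P\'alv\"olgyi~\cite{heptagon} found a cyclic heptagon that is not
Ramsey. A preprint of OpenAI~\cite{openai} characterises the Ramsey
sets by a tensor condition, and deduces that all subtransitive sets
are Ramsey but that some Ramsey sets are not subtransitive.

This leaves the other problem raised by~\cite{lrw}: which sets are
subtransitive? The difficulty is that neither the group nor the
dimension is bounded in advance. Leader, Russell and
Walters~\cite{quad} showed that almost no cyclic quadrilateral is
subtransitive, and Eberhard~\cite{eberhard} extended this to $d+2$
points on a sphere in $\R^d$. Both arguments rely on transcendence, so
they say nothing about, for instance, rational points on a circle. In
the other direction there are constructions for particular families,
such as simplices (see~\cite{fr,karamanlis}), isosceles
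trapezia~\cite{trapezia} and generalised prisms~\cite{prisms}.

Here we give a necessary and sufficient condition that applies to
every finite set. Write $O_n(\Q)$ for the group of $n\times n$
orthogonal matrices with rational entries, and for $y\in\R^n$ put
\[
\tau(y)=\sum_{k=1}^n y_k\otimes y_k\ \in\ \R\otimes_\Q\R.
\]

\begin{theorem}\label{t:main}
For a finite subset $X$ of Euclidean space, the following are
equivalent.
\begin{enumerate}
\item[(i)] $X$ is subtransitive.
\item[(ii)] $X$ has a congruent copy in some $\R^n$ whose points are
obtained from one another by permuting coordinates.
\item[(iii)] $X$ has a congruent copy in some $\R^n$ that lies in one
orbit of $O_n(\Q)$.
\item[(iv)] $X$ has a congruent copy in some $\R^n$ on which $\tau$ is
constant.
\end{enumerate}
\end{theorem}
\noindent%
Thus if we apply finitely many rational rotations to any real vector
then the resulting set embeds into an orbit of a finite group, even
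though the rotations will usually generate an infinite one. Note also
that replacing $\otimes$ by ordinary multiplication turns (iv) into
the statement that $X$ is spherical.

To obtain a test that can be carried out, we follow~\cite{quad} in
looking at the affine structure of $X$. Suppose that $X$ affinely
spans $\R^d$, where $d\ge1$, and apply an affine bijection taking some
$d+1$ of its points to $0,e_1,\dots,e_d$. The coordinates of the
resulting points are the {\it parameters} of $X$. If $F$ is the field
that they generate, then applying an embedding $\sigma\colon F\to\C$
to these coordinates gives a subset of $\C^d$, which we call a {\it
conjugate} of $X$. An {\it ellipsoid} in $\C^d$ is the image of the
sphere $\sum|z_k|^2=1$ under an invertible complex affine map.

\begin{theorem}\label{t:alg}
If $X$ is subtransitive then $X$ is spherical and every conjugate of
$X$ lies on an ellipsoid. If the parameters of $X$ are algebraic then
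the converse holds as well.
\end{theorem}
\noindent%
A set with algebraic coordinates has only finitely many conjugates,
and Tarski's decision procedure tells us whether each lies on an
ellipsoid. So there is an algorithm that decides whether such a set is
subtransitive.

Theorem~\ref{t:alg} also shows that subtransitive sets are plentiful.
Recall that a subfield of $\R$ is {\it totally real} if each of its
elements is algebraic and has only real conjugates.

\begin{corollary}\label{c:rational}
Every finite spherical set with rational squared distances is
subtransitive. For a subfield $K$ of $\R$, all finite spherical sets
with coordinates in $K$ are subtransitive if and only if $K$ is
totally real.
\end{corollary}
\noindent%
In particular the subtransitive sets are dense among the $s$-point
subsets of any given sphere, for every $s$, in contrast to the
measure-zero results of~\cite{quad} and~\cite{eberhard}.

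The contradiction in~\cite{quad} comes from changing a parameter so
that the quadrilateral stops being convex. For $d+2$ points with
algebraic parameters, this turns out to be the only thing that can go
wrong.

\begin{corollary}\label{c:circuit}
Let $X$ be a spherical set of $d+2$ points spanning $\R^d$, with
algebraic parameters. Then $X$ is subtransitive if and only if no real
conjugate of $X$ has a point in the convex hull of its other points.
\end{corollary}
\noindent%
For example, take the kite of~\cite{quad}, with vertices $(\pm1,0)$
and $(a,\pm\sqrt{1-a^2})$. For algebraic $a$ it is subtransitive
exactly when all real conjugates of $a$ lie in $(-1,1)$. So it is
subtransitive for $a=\sqrt[3]2-1$, but not for $a=\sqrt2-1$.

Our last theorem places no restriction on the parameters. It says
that the conjecture of~\cite{lrw} fails only for affine reasons.

\begin{theorem}\label{t:ramsey}
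Every Ramsey set that is affinely equivalent to a subtransitive set is
subtransitive.
\end{theorem}
\noindent%
One cannot weaken `Ramsey' to `spherical' here, nor omit `algebraic'
from Theorem~\ref{t:alg}: we give an example at the end of the paper.

The use of tensors over $\Q$ is suggested by the criterion
of~\cite{openai}, but our proofs do not depend on that paper. Their
main step is to find a non-negative element in a module over a ring of
Laurent polynomials. The idea of treating such a problem by looking
both at positive real points and at directions at infinity comes from
Einsiedler, Mouat and Tuncel~\cite{emt}, and our compactness argument
over directions is of the kind used by Bieri and Strebel~\cite{bs}.

Two matters are not settled here. We do not bound $n$ in
Theorem~\ref{t:main}, and we give no algorithm for sets with
transcendental parameters. Also, the groups that we produce are
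symmetric groups, whereas nearly all earlier examples can be obtained
from soluble groups~\cite{behague}, as in K\v{r}\'{\i}\v{z}'s
theorem~\cite{kriz}. Corollary~\ref{c:rational} suggests a simple test
case for whether soluble groups always suffice.

\begin{question}
Does every finite set of rational points on the unit circle embed into
an orbit of a finite soluble group of isometries?
\end{question}

\section{Proof of Theorem~\ref{t:main}}
Most of the implications are quick. If a finite group $G$ of
orthogonal maps acts transitively on a set containing $X$, then the
isometry $x\mapsto|G|^{-1/2}(gx)_{g\in G}$ gives a copy as in (ii).
Conversely, the set of all coordinate permutations of a vector is
transitive. So (i) and (ii) are equivalent. Clearly (ii) implies
(iii), and (iii) implies (iv) because $\tau(gy)=\tau(y)$ for $g\in
O_n(\Q)$. Our task is to get from (iv) back to (ii).

Throughout, $X=\{x_1,\dots,x_s\}$ affinely spans $\R^d$, where
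$d\ge1$, and $L$ is the space of affine functions $u\colon\R^d\to\R$.
The congruent copies of $X$ are its images under the maps
$(u_1,\dots,u_n)$ for which $u_k\in L$ and
\begin{equation}\label{e:iso}
\sum_{k=1}^n\nabla u_k\,(\nabla u_k)^T=I.
\end{equation}
For (ii) we need, in addition, that the multiset of values
$u_1(x_i),\dots,u_n(x_i)$ does not depend on $i$. We shall first
arrange this while ignoring~(\ref{e:iso}), and only then attend to the
distances.

We work in a slightly more general setting. A \emph{system} consists
of an abelian group $H$, a subgroup $Z$, and homomorphisms
$\pi_1,\dots,\pi_s\colon H\to Z$, each of which is the identity on
$Z$. The example to keep in mind is $H=L$, with $Z=\R$ the constant
functions and $\pi_iu=u(x_i)$.

A \emph{weighting} is a finitely supported function $\mu\colon
H\to\R$. We view weightings as elements of the group ring $\R[H]$,
which has basis $(\delta_u)_{u\in H}$ and multiplication
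$\delta_u\delta_v=\delta_{u+v}$. Each $\pi_i$ extends to a ring
homomorphism from $\R[H]$ to its subring $A=\R[Z]$. We say that $\mu$
is \emph{balanced} if $\pi_1\mu=\dots=\pi_s\mu$. Thus the balanced
weightings form the kernel of the $A$-linear map
\[
\partial\colon\R[H]\to A^{s-1},\qquad
\partial\mu=(\pi_i\mu-\pi_s\mu)_{i<s}.
\]
An element $u\in H$ is \emph{good} if $\mu(u)>0$ for some non-negative
balanced weighting $\mu$. Elements of $Z$ are good. Sums of good
elements are good, since products of balanced weightings are balanced.

For a function $f\colon H\to\R$ we write $f(\mu)=\sum_u\mu(u)f(u)$,
and we call $f$ \emph{null} if $f(\mu)=0$ for all balanced $\mu$. A
null function induces a linear functional on the image of $\partial$.
Extending this functional to $A^{s-1}$, we see that
\begin{equation}\label{e:null}
f(u)=\sum_{i=1}^sP_i(\pi_iu)\quad\text{for some }
P_i\colon Z\to\R\text{ with }\sum_{i=1}^sP_i=0.
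\end{equation}

\begin{lemma}\label{l:poly}
Suppose that $H$ is free abelian of finite rank, and let $f$ be a null
function with $f(u+c)=f(u)$ for all $u\in H$ and $c\in Z$. Then the
$P_i$ in~(\ref{e:null}) may be taken to be polynomials.
\end{lemma}
\begin{proof}
The ring $A$ is a ring of Laurent polynomials, so it is Noetherian.
Let $\m$ be its ideal generated by the elements $\delta_c-1$, and let
$D$ be the image of $\partial$. The functional on $D$ induced by $f$
vanishes on $\m D$. By the Artin--Rees lemma
(see~\cite[Chapter~10]{am}) we have $D\cap\m^nA^{s-1}\subset\m D$ for
some $n$. Hence the extension to $A^{s-1}$ may be chosen to vanish on
$\m^nA^{s-1}$. All $n$-fold differences of the resulting functions
$P_i$ are zero, so these functions are polynomials.
\end{proof}

We shall twice use the M.~Riesz extension theorem, in the following
form. Suppose that a linear subspace of $\R[H]$ contains a pointwise
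upper bound for every weighting. Then any linear functional on this
subspace that is non-negative on its non-negative members is of the
form $\mu\mapsto f(\mu)$ for some $f\colon H\to[0,\infty)$.

The next lemma is the heart of the proof. Its hypothesis says that the
standard Gaussian measure on $V$ has the same image under every
$\pi_i$. Its conclusion replaces the Gaussian by finitely many lattice
points.

\begin{lemma}\label{l:key}
Consider a system in which $H$ is a lattice spanning a
finite-dimensional real vector space $V$. Let $W$ be the span of $Z$,
and extend each $\pi_i$ to a linear map $V\to W$. Suppose that there
are inner products on $V$ and on $W$ (not necessarily related to each
other) for which every adjoint $\pi_i^*\colon W\to V$ is an isometric
embedding. Then every element of $H$ is good.
\end{lemma}
\begin{proof}
We use induction on $s$, the case $s=1$ being trivial. Note that
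$\pi_i\pi_i^*$ is the identity on $W$.

Let $W_0$ be the span of all the differences $\pi_iu-\pi_ju$, where
$u\in H$. The space $V_0=\pi_i^{-1}(W_0)$ does not depend on $i$, and
it contains both $W_0$ and $\pi_i^*W_0$. So the hypotheses also hold
for the lattices $H\cap V_0$ and $Z\cap W_0$, which span $V_0$ and
$W_0$. Moreover any $u\in H$ is the sum of $\pi_1u\in Z$ and
$u-\pi_1u\in H\cap V_0$. We may therefore assume that $W_0=W$. We may
also assume that $W\ne0$, as otherwise every weighting is balanced.

Write $\mu\equiv\nu$ if $\mu-\nu$ is balanced, and $\mu\preceq\nu$ if
$\nu-\mu$ is the sum of a balanced weighting and a non-negative one.
The relation $\preceq$ is transitive, and is preserved by addition and
by multiplication by non-negative elements of $A$. We must show that
$\delta_u\preceq0$ for all $u$.

Since $A$ is Noetherian, the image of $\partial$ is generated by
finitely many of the elements $\partial\delta_u$. Let $\omega$ be the
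sum of the corresponding $\delta_u$. By expressing $\partial\nu$ in
terms of the generators and taking absolute values of all
coefficients, we see that
\begin{equation}\label{e:gen}
\text{every weighting $\nu$ satisfies $\nu\preceq b\omega$ for some
non-negative $b\in A$.}
\end{equation}
We begin by showing that $\omega$ can be pushed a long way in any
direction at only polynomial cost.

\medskip\noindent
{\bf Claim.} {\it For each unit vector $z\in W$ there is a constant
$C$ such that, for every integer $N\ge s$, we have $\omega\preceq
a\omega$ for some non-negative $a\in A$ that has total weight at most
$CN^s$ and is supported on $\{c:\langle z,c\rangle\le C-N\}$.}

\medskip
To prove this, partition $\{1,\dots,s\}$ into classes according to the
value of the unit vector $\pi_i^*z$. There are at least two classes,
since otherwise $z$ would be orthogonal to $W_0=W$. Given a class $T$,
choose $i\in T$ and put $v=\pi_i^*z-z\in V$. Then $\pi_jv=0$ for $j\in
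T$, while for $j\notin T$ we have
\[
\langle z,\pi_jv\rangle=\langle\pi_j^*z,\pi_i^*z\rangle-1<0.
\]
The equations $\pi_jv=0$ have integer coefficients with respect to
bases of $H$ and $Z$. So, by rational approximation and scaling, we
can find $v_T\in H$ with
\[
\pi_jv_T=0\quad(j\in T),\qquad
\langle z,\pi_jv_T\rangle\le-1\quad(j\notin T).
\]

By the induction hypothesis, applied to the maps $\pi_j$ with $j\in
T$, there is a weighting $\mu_T\ge\omega$ such that $\pi_j\mu_T$ is
the same element $g_T$ of $A$ for all $j\in T$. After adding
$\sum_{T'\ne T}g_{T'}$ to each $\mu_T$, we may assume that all the
$g_T$ are equal, say to $g$.

Put $p_T=\delta_{Nv_T}$, so that $\pi_j(1-p_T)=0$ for $j\in T$. Then
each of
\[
\omega\prod_T(1-p_T),\qquad
(\mu_T-g)\,p_T\prod_{T'\ne T}(1-p_{T'}),\qquad
g\prod_T(1-p_T)
\]
is killed by every $\pi_j$, and so is balanced. Let us call a term
\emph{remote} if it has the form $\nu\delta_{Nv}$, where the weighting
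$\nu$ does not depend on $N$ and $v$ is the sum of $v_T$ over two or
more classes $T$. Expanding the three products shows that, up to
remote terms,
\[
\omega\ \equiv\ \sum_T\omega p_T\ \preceq\ \sum_T\mu_Tp_T\ \equiv\
\sum_Tgp_T\ \equiv\ g\ \equiv\ 0.
\]
In other words, $\omega$ is bounded above, in the sense of $\preceq$,
by the sum of a fixed list of remote terms.

Consider one such term $\nu\delta_{Nv}$. Each $j$ lies outside at
least one of the classes making up $v$, so $\langle
z,\pi_jv\rangle\le-1$ for \emph{every} $j$. Put
$t_j=\delta_{\pi_jv}\in A$. The product $\prod_{j=1}^s(\delta_v-t_j)$
is killed by every $\pi_j$. Reducing $\delta_v^N$ modulo this product,
by Newton's interpolation formula, gives
\[
\nu\delta_{Nv}\equiv\sum_{k=0}^{s-1}h_{N-k}(t_1,\dots,t_{k+1})\,\nu_k,
\qquad\text{where }\nu_k=\nu\prod_{j=1}^k(\delta_v-t_j)
\]
and $h_r$ denotes the sum of all monomials of degree $r$. The $\nu_k$
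do not depend on $N$, so by~(\ref{e:gen}) we have $\nu_k\preceq
b_k\omega$ for fixed non-negative $b_k\in A$. Also
$h_{N-k}(t_1,\dots,t_{k+1})$ is non-negative, has total weight
$\binom Nk$, and is supported on $\{c:\langle z,c\rangle\le k-N\}$.
Summing over $k$ and over the remote terms proves the Claim.

\medskip
Now apply the Claim to each $z$, with $N\ge C+2$. By compactness of
the unit sphere of $W$, we obtain a finite list of non-negative $a\in
A$ with $\omega\preceq a\omega$ such that, for every unit vector $z$,
one of them is supported on $\{c:\langle z,c\rangle\le-1\}$. Choose
$R>0$ with $|c|^2\le R$ on all of their supports, and put
\[
\omega_0=\sum_{c\in Z,\ |c|\le R}\delta_c\omega.
\]
Suppose that $c'\in Z$ and $|c'|>R$, and take the $a$ corresponding to
$z=c'/|c'|$. Then $\delta_{c'}\omega\preceq\delta_{c'}a\omega$, and
each $c$ in the support of $a$ satisfies
$|c'+c|^2\le|c'|^2-2|c'|+R<|c'|^2$. As $Z$ is discrete, repeating this
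bounds each $\delta_{c'}\omega$ by a multiple of $\omega_0$. Hence,
by~(\ref{e:gen}),
\begin{equation}\label{e:unit}
\text{every weighting $\nu$ satisfies $\nu\preceq K\omega_0$ for some
$K=K(\nu)>0$.}
\end{equation}
If $\omega_0\preceq0$ then we are done, so let us suppose not and
derive a contradiction.

Consider the subspace of weightings $\mu+\lambda\omega_0$, with $\mu$
balanced and $\lambda\in\R$. Since $\omega_0\not\preceq0$, the
functional $\mu+\lambda\omega_0\mapsto\lambda$ is well defined and is
non-negative on non-negative weightings. By~(\ref{e:unit}) the Riesz
theorem applies. So the set $S$ of non-negative null functions $f$
with $f(\omega_0)=1$ is non-empty. It is convex, and
by~(\ref{e:unit}) it is compact in the product topology.

For $c\in Z$ we have $\delta_{-c}\omega_0\preceq K\omega_0$ for some
$K$, and so $f(\delta_c\omega_0)\ge1/K$ for all $f\in S$. Thus
$f\mapsto f(\,\cdot+c)/f(\delta_c\omega_0)$ is a continuous map from
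$S$ to itself. By the Schauder--Tychonoff theorem it has a fixed
point, so $f(\,\cdot+c)=\lambda f$ for some $f\in S$ and $\lambda>0$.
The members of $S$ satisfying this equation, for this $\lambda$, again
form a non-empty compact convex set, and it is preserved by the maps
arising from the other elements of $Z$. Working through a basis of $Z$
in this way, we find $f\in S$ and $w\in W$ with
\[
f(u+c)=e^{\langle w,c\rangle}f(u)\qquad(u\in H,\ c\in Z).
\]
Since $f(\omega_0)=1$, we have $f(\omega)>0$. There are now two cases.

First, suppose that $w\ne0$. Then the Claim, with $z=w/|w|$, gives
\[
f(\omega)\le f(a\omega)\le CN^se^{|w|(C-N)}f(\omega),
\]
which is false for large $N$.

Secondly, suppose that $w=0$. By Lemma~\ref{l:poly}, $f$ is the
restriction to $H$ of a polynomial $\sum_iP_i\circ\pi_i$ on $V$, where
$\sum_iP_i=0$. Let $k$ be the degree of this polynomial, and let
$\tilde f$ and $\tilde P_i$ be the homogeneous parts of degree $k$.
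Then $\tilde f(u)=\lim_{n\to\infty}f(nu)/n^k\ge0$ for $u\in H$, and so
$\tilde f\ge0$ on $V$ by homogeneity and continuity. Let $\gamma$ be a
standard Gaussian vector in $V$. Since $\tilde f$ is not identically
zero, $\tilde f(\gamma)$ has positive mean. But each $\pi_i\gamma$ is
a standard Gaussian vector in $W$, and $\sum_i\tilde P_i=0$, so
$\tilde f(\gamma)=\sum_i\tilde P_i(\pi_i\gamma)$ has mean zero. This
contradiction proves the lemma.
\end{proof}

We return to the system $H=L$. For any real $\lambda$, the map
$u\mapsto\lambda u$ takes balanced weightings to balanced weightings.
So the good elements form a linear subspace of $L$ containing the
constants. We call $X$ \emph{good} if this subspace is all of $L$.
This property depends only on the affine structure of $X$. It holds
whenever $X$ is subtransitive, because the coordinate functions of a
copy as in (ii) are good, and together with the constants they span
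$L$.

Our second lemma identifies what can stop a good set from being
subtransitive.

\begin{lemma}\label{l:metric}
Suppose that $X$ is good but not subtransitive. Then there is a real
symmetric $d\times d$ matrix $M$ with $\tr M=1$ such that the function
$q(u)=(\nabla u)^TM\,\nabla u$ on $L$ is null.
\end{lemma}
\begin{proof}
For a weighting $\mu$ put $G(\mu)=\sum_u\mu(u)\nabla u\,(\nabla u)^T$.
Let $\cC$ be the set of all $G(\mu)$ for which $\mu$ is balanced and
takes non-negative integer values. It is closed under addition, and
(by rescaling the functions $u$) under multiplication by non-negative
reals. So it is a convex cone. It contains $G(\mu)$ for every
non-negative balanced $\mu$, because the non-negative balanced
weightings supported in a given finite set form a rational polyhedral
cone.

We have $I\notin\cC$: otherwise, listing the functions with their
multiplicities would give a copy of $X$ as in (ii). So some hyperplane
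separates $I$ from $\cC$ without containing both. That is, there is a
symmetric matrix $B$ such that
\begin{equation}\label{e:sep}
\tr B\le0\le\tr(BG)\quad\text{for all }G\in\cC,
\end{equation}
and at least one of these inequalities is strict. Put $b(u)=(\nabla
u)^TB\,\nabla u$. Then $b(\mu)=\tr(BG(\mu))\ge0$ for all non-negative
balanced $\mu$. Since $X$ is good, every weighting lies below a
balanced one. So the Riesz theorem gives $f\colon L\to[0,\infty)$ such
that $f-b$ is null. We shall show that $f$ can be taken to be a
quadratic form in $\nabla u$.

Let $\xi_1,\dots,\xi_d$ be the coordinate functions on $\R^d$, and
choose non-negative balanced weightings $\mu_k$ of total weight $1$
with $\mu_k(\xi_k)>0$. Given $u=c+\sum_ka_k\xi_k$, let $\mu$ be the
distribution of $c+\sum_ka_kv_k$, where the $v_k\in L$ are chosen
independently according to the $\mu_k$. Then $\mu$ is balanced,
$\mu(u)\ge\prod_k\mu_k(\xi_k)$, and $b(\mu)$ is at most a constant
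times $\sum_ka_k^2$. Since $\mu(u)f(u)\le f(\mu)=b(\mu)$, there is a
constant $C$ with
\begin{equation}\label{e:growth}
0\le f(u)\le C|\nabla u|^2\qquad(u\in L).
\end{equation}
In particular $c\mapsto f(u+c)$ is bounded, so we may replace $f(u)$
by the average of this function under a translation-invariant mean on
the abelian group $\R$. After this change~(\ref{e:growth}) still
holds, $f-b$ is still null, and $f(u)$ depends only on $\nabla u$.

Any finitely many elements of $L$, together with their values on $X$,
generate a subgroup to which Lemma~\ref{l:poly} applies. Hence $f-b$,
and so also $f$, is a polynomial on every finitely generated subgroup
of $L$. In particular $f(ru)$ is a polynomial in $r\in\Q$,
and~(\ref{e:growth}) forces it to equal $r^2f(u)$. So $f$ is a
quadratic form on every finitely generated subgroup, and
$f(u+v)-f(u)-f(v)$ is additive in each of $u$ and $v$. Being locally
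bounded, it is bilinear over $\R$. Thus $f(u)=(\nabla u)^TP\,\nabla u$
for a positive semidefinite matrix $P$.

Finally, $\tr(P-B)\ge0$, with equality only if $P=0$ and $\tr B=0$. In
that case $b$ would be null, so that none of the
inequalities~(\ref{e:sep}) would be strict. Hence $\tr(P-B)>0$, and we
take $M$ to be the appropriate multiple of $P-B$.
\end{proof}

\noindent%
Observe that, by~(\ref{e:iso}), the coordinate functions
$u_1,\dots,u_n$ of any congruent copy of $X$ then satisfy
\begin{equation}\label{e:one}
\sum_{k=1}^nq(u_k)=\tr M=1.
\end{equation}

\noindent%
{\it Proof of Theorem~\ref{t:main}.}
Let $u_1,\dots,u_n$ be the coordinate functions of a copy of $X$ as in
(iv). Let $\theta_1,\dots,\theta_m$ be a basis of the additive group
generated by the numbers $u_k(x_i)$, and define $m\times n$ integer
matrices $B_i$ by $u_k(x_i)=\sum_l(B_i)_{lk}\theta_l$. The elements
$\theta_l\otimes\theta_{l'}$ are linearly independent over $\Q$, so
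(iv) says exactly that the matrices $B_iB_i^T$ are all equal, say to
$Q$.

Consider the system with $H=\Z^m\oplus\Z^n$, with $Z$ the first
summand, and with $\pi_i(c,a)=c+B_ia$. Give $V=\R^{m+n}$ the standard
inner product, and $W=\R^m$ the one with matrix $(I+Q)^{-1}$. Then
$\pi_i\pi_i^*=(I+B_iB_i^T)(I+Q)^{-1}=I$, so by Lemma~\ref{l:key} every
element of $H$ is good. The homomorphism
\[
\phi\colon H\to L,\qquad\phi(c,a)=\sum_lc_l\theta_l+\sum_ka_ku_k
\]
satisfies $\phi(c,a)(x_i)=\theta\cdot\pi_i(c,a)$, and so takes
balanced weightings to balanced weightings. Hence each $u_k$ is good,
and therefore $X$ is good.

Suppose that $X$ is not subtransitive, and take $q$ as in
Lemma~\ref{l:metric}. Then $q\circ\phi$ is a null quadratic form on
$H$, invariant under translation by $Z$. Applying Lemma~\ref{l:poly}
and keeping only the terms of degree two, we obtain
$q\circ\phi=\sum_iP_i\circ\pi_i$, where $P_i(c)=c^TS_ic$ for symmetric
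matrices $S_i$ with sum zero. But now
\[
\sum_kq(u_k)=\sum_i\tr(S_iB_iB_i^T)=\sum_i\tr(S_iQ)=0,
\]
contradicting~(\ref{e:one}).\qed

\section{Proofs of Theorems~\ref{t:alg} and~\ref{t:ramsey}}
We write $p_i\in F^d$ for the vector of parameters of $x_i$, so that
the conjugates of $X$ are the sets $\{\sigma p_1,\dots,\sigma p_s\}$.

\medskip\noindent%
{\it Proof of Theorem~\ref{t:alg}.}
Suppose that $X$ is subtransitive, and take a copy $y_1,\dots,y_s$ as
in Theorem~\ref{t:main}(ii). This copy is certainly spherical. We have
$y_i=Bp_i+w$ for some $w\in\R^n$ and some real matrix $B$ of rank $d$.
Any embedding $\sigma\colon F\to\C$ extends to the finitely generated
field obtained by adjoining the entries of $B$ and $w$. The vectors
$\sigma y_i=(\sigma B)(\sigma p_i)+\sigma w$ are still permutations of
one another, so they lie on a sphere in $\C^n$. This sphere meets the
image of the injective affine map $z\mapsto(\sigma B)z+\sigma w$ in a
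sphere of that subspace, whose preimage is the required ellipsoid.

Conversely, suppose that $F$ is a number field, that $X$ is spherical,
and that every conjugate lies on an ellipsoid. After multiplying the
$p_i$ by a positive integer, we may assume that their coordinates lie
in the ring of integers $\cO$ of $F$. Consider the system
\[
H=\cO\oplus\cO^d,\qquad Z=\cO,\qquad\pi_i(c,a)=c+a\cdot p_i.
\]
Let $\sigma$ range over the real embeddings of $F$ and one from each
pair of complex conjugate embeddings, and let $K_\sigma$ be $\R$ or
$\C$ accordingly. Then $Z$ and $H$ are lattices spanning
$W=\bigoplus_\sigma K_\sigma$ and $V=\bigoplus_\sigma L_\sigma$, where
$L_\sigma$ is the space of $K_\sigma$-affine functions on
$K_\sigma^d$. The map $\pi_i$ acts on $L_\sigma$ as evaluation at
$\sigma p_i$. We identify the summand of $V$ belonging to the
inclusion $F\subset\R$ with $L$, and write $\phi\colon V\to L$ for the
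projection.

By hypothesis there are affine coordinates on $K_\sigma^d$ in which
all the $\sigma p_i$ have norm $1$. (For real $\sigma$, the ellipsoid
meets $\R^d$ in a real ellipsoid.) Using these coordinates, give the
function $z\mapsto c+a\cdot z$ the squared norm $2(|c|^2+|a|^2)$. Then
evaluation at $\sigma p_i$ is a $K_\sigma$-linear functional of norm
$1$, so its adjoint is isometric. Taking orthogonal sums over
$\sigma$, we see that Lemma~\ref{l:key} applies. Now $\phi$ takes
balanced weightings on $H$ to balanced weightings on $L$, and
$\phi(H)$ spans $L$. So $X$ is good.

Suppose that $X$ is not subtransitive, and take $q$ as in
Lemma~\ref{l:metric}. As in the previous proof, there are real
quadratic forms $P_i$ on $W$, with sum zero, such that
$q\circ\phi=\sum_iP_i\circ\pi_i$ on $H$, and hence on all of $V$.
Restricting to the summand $L$, we obtain real numbers $\gamma_i$ with
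sum zero such that
\[
q(u)=\sum_i\gamma_iu(x_i)^2\qquad(u\in L).
\]
Place the origin of $\R^d$ at the centre of the sphere containing $X$,
and sum over the $d$ coordinate functions. The result is
$\sum_i\gamma_i|x_i|^2=0$, contradicting~(\ref{e:one}).\qed

\medskip\noindent%
{\it Proof of Corollary~\ref{c:rational}.}
If the squared distances in a spherical set $X$ are rational then so
are its parameters. The only conjugate is then an affine image of $X$
itself, and so lies on an ellipsoid.

Next suppose that $X\subset K^n$ is spherical, with $K$ totally real.
The circumcentre of $X$ in its affine hull has coordinates in the
number field generated by the coordinates of $X$. Any embedding
$\sigma$ of $F$ extends to a real embedding of this number field,
which takes $X$ to another spherical set. The conjugate of $X$ is
affinely equivalent to that set, so Theorem~\ref{t:alg} applies.

Finally, if $K$ is not totally real, choose $a\in K$ and an embedding
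$\sigma\colon\Q(a)\to\C$ with $\sigma a\notin\R$. The image of
$\sigma$ is dense in $\C$. So the points
\[
\left(\frac{1-t^2}{1+t^2},\frac{2t}{1+t^2}\right),\qquad t\in\Q(a),
\]
of the unit circle are taken by $\sigma$ to an unbounded subset of
$\C^2$, which lies on no ellipsoid. Ellipsoids are zero sets of real
quadratic polynomials on $\C^2=\R^4$, and these polynomials lie in a
finite-dimensional space. Hence already some finite subset lies on no
ellipsoid, and the corresponding subset of the circle is not
subtransitive.\qed

\medskip\noindent%
{\it Proof of Corollary~\ref{c:circuit}.}
No point of an ellipsoid is a convex combination of other points of
it, so the condition is necessary.

For the converse, suppose that some conjugate lies on no ellipsoid.
The vectors $z_i=(1,\sigma p_i)\in\C^{d+1}$ satisfy a relation
$\sum\lambda_iz_i=0$, unique up to scaling. The space of Hermitian
matrices $S$ for which $z_i^*Sz_i$ is independent of $i$ contains no
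positive definite matrix. So its orthogonal complement contains a
non-zero positive semidefinite matrix, necessarily of the form
$\sum\gamma_iz_iz_i^*$ with the $\gamma_i$ real and of sum zero.
Equivalently, the form $\sum\gamma_i|w_i|^2$ is non-negative on the
hyperplane $\sum\lambda_iw_i=0$ of $\C^{d+2}$. It follows that at most
one $\gamma_i$ is negative, and hence exactly one.

The form vanishes at $(1,\dots,1)$, which lies in the hyperplane. So,
by Cauchy--Schwarz, $\sum\gamma_iw_i=0$ on the whole hyperplane, and
$\gamma$ is a multiple of $\lambda$. Thus the conjugate is real, and
the point with $\gamma_i<0$ is a convex combination of the
others.\qed

\medskip\noindent%
{\it Proof of Theorem~\ref{t:ramsey}.}
Let $X$ be affinely equivalent to a subtransitive set, so that $X$ is
good. Suppose that $X$ is not subtransitive. We show that it is not
Ramsey, using a colouring of the type introduced in~\cite{egmrss}.

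Take $q$ as in Lemma~\ref{l:metric}, and write
$q(u)=\sum_iP_i(u(x_i))$ as in~(\ref{e:null}). For $y\in\R^n$ let
$\Phi_i(y)$ be the sum of the values of $P_i$ on the coordinates of
$y$. Then $\sum_i\Phi_i=0$, so by~(\ref{e:one}) every congruent copy
$y_1,\dots,y_s$ of $X$ satisfies
\[
\sum_{i=1}^s\bigl(\Phi_i(y_i)-\Phi_i(y_1)\bigr)=1.
\]
Colour $y$ by the list of residues of $\lfloor s\Phi_i(y)\rfloor$
modulo $2s$, for $1\le i\le s$. This uses at most $(2s)^s$ colours,
whatever the value of $n$. In a monochromatic copy each term above
would be at distance less than $1/s$ from an even integer, so the sum
could not be $1$.\qed

\medskip
We finish with the example promised in the Introduction. Let $t$ be
transcendental, and put $a=(1+t^2,0)$ and $b=(1-t^2,2t)$, so that
$|a|=|b|$. Let $\Gamma$ be the group of the eight signed permutations
of the coordinates of $\R^2$, and for $r>0$ put
\[
X_r=(\Gamma a\times r\Gamma b)\cup(\Gamma b\times r\Gamma a)
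\subset\R^4.
\]
The set $X_1$ is transitive. The set $X_2$ is spherical and affinely
equivalent to $X_1$, so in particular all of its conjugates lie on
ellipsoids. We claim that $X_2$ is not subtransitive.

For an affine function $u(x,x')=c+\xi\cdot x+\eta\cdot x'$ on
$\R^2\times\R^2$, the average of $u\otimes u$ over $\Gamma
a\times2\Gamma b$ is the element
\[
c\otimes c+\tfrac12\tau(\xi)\tau(a)+2\tau(\eta)\tau(b)
\]
of the ring $\R\otimes_\Q\R$. The average over $\Gamma b\times2\Gamma
a$ is obtained by exchanging $a$ and $b$. Suppose that $X_2$ has a
copy on which $\tau$ is constant. Summing over its coordinate
functions, we get
\[
p\,\bigl(\tau(a)-\tau(b)\bigr)=0,\qquad\text{where }
p=\sum_k\bigl(\tau(\xi_k)-4\tau(\eta_k)\bigr).
\]
By~(\ref{e:iso}) the multiplication map $\R\otimes_\Q\R\to\R$ sends
$p$ to $2-8=-6$, so $p\ne0$. However,
$\tau(a)-\tau(b)=2(t\otimes1-1\otimes t)^2$, and this is not a zero
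divisor, since $\R\otimes_\Q\R$ is a free module over the integral
domain $\Q(t)\otimes_\Q\Q(t)$. So $X_2$ is not subtransitive, and by
Theorem~\ref{t:ramsey} it is not Ramsey either.

\begin{thebibliography}{99}
\bibitem{am} M.~F.~Atiyah and I.~G.~Macdonald, {\it Introduction to
Commutative Algebra}, Addison-Wesley, 1969.

\bibitem{behague} N.~Behague, Nearly all known Euclidean Ramsey sets
are subsoluble, arXiv:2510.15677.

\bibitem{bs} R.~Bieri and R.~Strebel, Valuations and finitely
presented metabelian groups, {\it Proc. London Math. Soc.} {\bf 41}
(1980), 439--464.

\bibitem{eberhard} S.~Eberhard, Almost all sets of $d+2$ points on the
$(d-1)$-sphere are not subtransitive, {\it Mathematika} {\bf 59}
(2013), 267--268.

\bibitem{emt} M.~Einsiedler, R.~Mouat and S.~Tuncel, When does a
submodule of $(\R[x_1,\dots,x_k])^n$ contain a positive element?, {\it
Monatsh. Math.} {\bf 140} (2003), 267--283.

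\bibitem{egmrss} P.~Erd\H{o}s, R.~L.~Graham, P.~Montgomery,
B.~L.~Rothschild, J.~Spencer and E.~G.~Straus, Euclidean Ramsey
theorems I, {\it J. Combin. Theory Ser. A} {\bf 14} (1973), 341--363.

\bibitem{fr} P.~Frankl and V.~R\"odl, A partition property of
simplices in Euclidean space, {\it J. Amer. Math. Soc.} {\bf 3}
(1990), 1--7.

\bibitem{prisms} M.-R.~Ivan, I.~Leader and M.~Walters, Generalised
prisms and Euclidean Ramsey theory, arXiv:2606.13472.

\bibitem{karamanlis} M.~Karamanlis, Simplices and regular polygonal
tori in Euclidean Ramsey theory, {\it Electron. J. Combin.} {\bf 29}
(2022).

\bibitem{kriz} I.~K\v{r}\'{\i}\v{z}, Permutation groups in Euclidean
Ramsey theory, {\it Proc. Amer. Math. Soc.} {\bf 112} (1991),
899--907.

\bibitem{trapezia} I.~K\v{r}\'{\i}\v{z}, All trapezoids are Ramsey,
{\it Discrete Math.} {\bf 108} (1992), 59--62.

\bibitem{lrw} I.~Leader, P.~A.~Russell and M.~Walters, Transitive sets
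in Euclidean Ramsey theory, {\it J. Combin. Theory Ser. A} {\bf 119}
(2012), 382--396.

\bibitem{quad} I.~Leader, P.~A.~Russell and M.~Walters, Transitive
sets and cyclic quadrilaterals, {\it J. Comb.} {\bf 2} (2011),
457--462.

\bibitem{openai} OpenAI, A classification of finite Euclidean Ramsey
configurations, preprint (2026), {\tt github.com/openai/math}.

\bibitem{heptagon} D.~P\'alv\"olgyi, A cyclic non-Ramsey heptagon,
arXiv:2609.23327.
\end{thebibliography}

\end{document}
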